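\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\newtheorem{example}{Example}
\newcommand{\dG}{d\Gamma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\EC}{\mathbb E_{\mathsf C}}
\newcommand{\sC}{\mathsf C}
\newcommand{\st}{\mathsf t}
\newcommand{\sg}{\mathsf g}
\newcommand{\sn}{\mathsf n}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Bounds on the superconducting transition temperature]{Rigorous bounds on the superconducting transition temperature of the Holstein--Hubbard model}
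\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounds on the transition temperature $T_c$ of a phonon-mediated superconductor in terms of the phonon energy $\omega_0$ have so far rested on the Migdal--Eliashberg approximation or on numerics. We derive such bounds from the many-body Hamiltonian. For the Holstein model with a hopping matrix of norm $t$, we prove that $T_c\le C\max\{\omega_0,t^{1/3}\omega_0^{2/3}\}$. The constant is absolute, and the bound holds for every coupling strength, chemical potential, lattice and pairing channel. At strong coupling we obtain $T_c\le C\omega_0$, the form conjectured by Esterlis, Kivelson and Scalapino. For a class containing the Holstein--Hubbard and Su--Schrieffer--Heeger models, we give a bound that depends neither on the band structure nor on the spring constants. Finally, we construct Holstein models that have off-diagonal long-range order up to a temperature of order $\omega_0$.
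\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Background}

Phonons bind electrons into pairs, and the pairs may condense. How high the temperature $T_c$ of this condensation can be is an old question \cite{CA}. Most answers have been given within the Migdal--Eliashberg approximation. There one finds $T_c\approx 0.18\,\omega_0\sqrt\lambda$ at large dimensionless coupling $\lambda$, where $\omega_0$ is the phonon energy \cite{AD}. See \cite{MC} for the effect of phonon softening, and \cite{KAY,Rens} for theorems on the Eliashberg equations. Simulations of the Holstein model show, however, that the approximation breaks down when $\lambda$ is of order one \cite{Est}. This led Esterlis, Kivelson and Scalapino \cite{EKS} to propose that
\begin{equation}\label{EKS}
T_c\le A\,\omega_0
\end{equation}
however strong the coupling is, with $A\approx 1/10$. Hofmann, Chowdhury, Kivelson and Berg \cite{HCKB} later gave a model with many phonon modes per site in which $T_c/\omega_0$ is unbounded. For the Holstein model, the validity of (\ref{EKS}) has remained open.

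Theorems about the Hamiltonian itself have addressed other questions. Freericks and Lieb \cite{FL} proved that the Holstein model has a unique ground state. Miyao \cite{Miyao} proved uniqueness for the half-filled Holstein--Hubbard model, and extended the Kubo--Kishi bound \cite{KK} on the charge susceptibility to that model. His results require the Coulomb repulsion to outweigh the phonon-mediated attraction, and he points out that the opposite regime is not understood. That is the regime in which phonons produce pairs. In two dimensions, $T_c$ can be estimated through the decay of pair correlations \cite{KT} or through the superfluid stiffness \cite{HVR}, but these estimates are of the order of the hopping energy and do not involve $\omega_0$.

In this paper we prove upper bounds on $T_c$ that vanish as a power of $\omega_0$, uniformly in the coupling. To our knowledge, they are the first such bounds for an electron-phonon Hamiltonian.

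There are two obstacles. First, the coupling is not small, and the system need not be in a unique phase: for infinitely heavy ions it can have charge order at positive temperature \cite{LM}. We therefore condition on the time average of each phonon path, the centroid of \cite{FK}. What remains is a Fermi gas in an arbitrary static potential, with a retarded interaction that is weak when the ions are heavy. Second, the standard fermionic expansions \cite{PS} involve the $L^1$-norm of the propagator, which grows with the thermal correlation volume. We use no expansion. Instead, we split the interaction by means of Haar functions and switch on the resulting terms one at a time. The principle behind this step is a variant of the Asano--Ruelle contraction \cite{Asano,Ruelle} and of the Lieb--Sokal lemma \cite{LS}. Asano contractions have recently been applied to interacting fermions in \cite{RMZT}, and the representations of Gibbs states as mixtures of Gaussian states in \cite{RCTJ,BR} are related in spirit. At strong coupling we need a second argument, which treats the rare sites whose level comes close to the Fermi energy.

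We do not prove (\ref{EKS}) in full. When the attraction is much larger than $\omega_0$ but not larger than the bandwidth, we obtain the power $\omega_0^{2/3}$ instead of $\omega_0$. Our constants are also far from the conjectured value of $A$.

\subsection{The models}

Let $\Lambda$ and $\Lambda_{\rm p}$ be finite sets, which label the sites and the phonon modes. Let $\mathfrak h=\ell^2(\Lambda\times\{\uparrow,\downarrow\})$, and let $\pi_x$ be the projection onto the two orbitals at $x$. We write $\dG(A)=\sum_{a,b}A_{ab}c_a^*c_b$ for a matrix $A$ on $\mathfrak h$, where $c_a$ are the electron annihilation operators. Further, $n_{x\sigma}=c_{x\sigma}^*c_{x\sigma}$ and $n_x=n_{x\uparrow}+n_{x\downarrow}$. We consider
\begin{equation}\label{H}
H=\dG(h)+\sum_{x\in\Lambda}U_xn_{x\uparrow}n_{x\downarrow}
+\sum_{z\in\Lambda_{\rm p}}\dG(g_z)(b_z+b_z^*)+\omega_0\sum_{z\in\Lambda_{\rm p}}b_z^*b_z
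\end{equation}
on the tensor product of the fermionic and bosonic Fock spaces. Here $\omega_0>0$, the $U_x$ are real, and $h$ and $g_z$ are Hermitian matrices. The chemical potential is included in $h$. We set $\hbar=k_B=1$ and write $\la\,\cdot\,\ra$ for the Gibbs state at temperature $T=1/\beta$. Define
\[
U=\max_x|U_x|,\quad R=\max_z\operatorname{rank}g_z,\quad
\sg=\Big\|\sum_z|g_z|\Big\|,\quad \Theta=(R\,\sg^2\omega_0)^{1/3}.
\]

The Holstein model is the following special case:
\begin{flushleft}
{\bf (H)} $U=0$, $\Lambda_{\rm p}=\Lambda$, $g_x=g_0\pi_x$ and $h=\st+\sum_x\varepsilon_x\pi_x$, where $g_0$ and $\varepsilon_x$ are real, and the hopping matrix $\st$ is real, symmetric and spin-independent.
\end{flushleft}
Under {\bf (H)} we write
\[
t=\|\st\|,\qquad u=2g_0^2/\omega_0 .
\]
Thus $u$ is the binding energy of a pair on an isolated site, and $\Theta^3=u\omega_0^2$.

\begin{example}
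(i) For nearest-neighbor hopping $t_0$ on $\mathbb Z^d$, we have $t\le 2d|t_0|$.

(ii) The coupling $\sum g_{xz}n_x(b_z+b_z^*)$ of \cite{Miyao} corresponds to $g_z=\sum_xg_{xz}\pi_x$. Then $\sg=\max_x\sum_z|g_{xz}|$, and $R$ is twice the largest number of sites coupled to one mode.

(iii) In the bond Su--Schrieffer--Heeger model on $\mathbb Z^d$, each bond carries a mode that modulates its hopping with amplitude $g_0$. Then $R=4$ and $\sg\le2d|g_0|$. $\diamondsuit$
\end{example}

\begin{define}
For an antisymmetric matrix $f$, let $\Delta_f=\sum_{a,b}f_{ab}c_ac_b$. Set
\[
\cP=\sup\Big\{\la\Delta_f^*\Delta_f\ra\ \Big|\ \sum_{a,b}|f_{ab}|^2=1\Big\}.
\]
For a sequence of systems with $|\Lambda|\to\infty$, let $T_c$ be the supremum of the temperatures at which $\cP$ is unbounded along the sequence, with $\sup\emptyset=0$. $\diamondsuit$
\end{define}

Up to normalization, $\cP$ is the largest eigenvalue of the two-particle reduced density matrix. Off-diagonal long-range order means that $\cP$ grows like $|\Lambda|$ \cite{Yang}. A uniform bound on $\cP$ excludes such order for pairs of any symmetry, size or momentum. It also excludes the slow algebraic decay of a Kosterlitz--Thouless phase.

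\subsection{Upper bounds on the transition temperature}

A constant is called \emph{absolute} if it depends on none of the data in (\ref{H}) and not on $T$.

\begin{Thm}\label{Main}
Assume {\bf (H)}. There is an absolute constant $C$ such that $\cP\le C$ in each of the following cases:
\begin{itemize}
\item[(i)] $T\ge C\max\{\omega_0,\ t^{1/3}\omega_0^{2/3}\}$.
\item[(ii)] $T\ge C\omega_0$, and either $u\le\omega_0$ or $u\ge Ct$.
\end{itemize}
In particular, $T_c\le C\max\{\omega_0,t^{1/3}\omega_0^{2/3}\}$ for all $g_0$ and all $\varepsilon_x$.
\end{Thm}

\begin{rem}
For $\omega_0\le t$, part (i) gives $T_c/t\le C(\omega_0/t)^{2/3}$. No choice of coupling, filling or potential can keep $T_c$ at a fixed fraction of the bandwidth as the ions become heavy. Part (ii) is (\ref{EKS}), with an unspecified constant, outside the window $\omega_0<u<Ct$. $\diamondsuit$
\end{rem}

The next bound applies to all the models (\ref{H}) and is uniform in $h$.

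\begin{Thm}\label{Band}
There is an absolute constant $C$ such that $\cP\le C$ whenever
\[
T\ge C\max\{U,\Theta\}.
\]
\end{Thm}

\begin{rem}
(i) Suppose that the ions of the Holstein model have mass $M$ and spring constant $K$, and that an electron exerts the force $I$ on its ion. Then $u=I^2/K$, and the theorem reads
\[
k_BT_c\le C\,(\hbar^2I^2/M)^{1/3}.
\]
The spring constant has dropped out. Heuristically, this is the formula of \cite{AD} with the density of states replaced by its largest thermally smeared value, which is of order $1/T_c$.

(ii) The theorem allows $u\gg U$, and it does not exclude charge order. $\diamondsuit$
\end{rem}

\subsection{A lower bound}

\begin{Thm}\label{Lower}
Let $\epsilon>0$ be smaller than a suitable absolute constant. Let $0<|g_0|\le\omega_0/4$ and $|\Lambda|=2^k\ge64$. There is a model satisfying {\bf (H)}, with $t\le2\epsilon u$, such that
\[
\cP\ge|\Lambda|/4\qquad\text{for all }T\le\epsilon^2u/100 .
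\]
\end{Thm}

\begin{rem}
Take $g_0=\omega_0/4$ and $\epsilon$ small. Then $u=\omega_0/8$, $\Theta=\omega_0/2$, and both alternatives in Theorem \ref{Main} (ii) hold. Hence only the constant can be improved in Theorem \ref{Main} (ii) as a bound in terms of $\omega_0$, and in Theorem \ref{Band} as a bound in terms of $\Theta$. The hopping in this example connects all pairs of sites; no lower bound is claimed on $\mathbb Z^d$. $\diamondsuit$
\end{rem}

\subsection{Organization}

Section \ref{Prel} contains the contraction principle and a criterion for bounding $\cP$. Section \ref{Rep} expresses the Gibbs state as a functional integral. We prove Theorem \ref{Band} in Section \ref{PfBand} and use it in the proof of Theorem \ref{Main} in Section \ref{PfMain}. Section \ref{PfLower} is devoted to Theorem \ref{Lower}. Throughout, $C$ denotes absolute constants whose values may change.

\section{Preliminaries}\label{Prel}

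\subsection{Gaussian functionals}

Consider a Grassmann algebra with finitely many generators $\psi_i$. Its even elements commute. For an antisymmetric matrix $\sC$, let $\EC$ be the linear functional with $\EC[1]=1$ and $\EC[\psi_i\psi_j]=\sC_{ij}$ that obeys Wick's rule. Let $B=\frac12\sum K_{ij}\psi_i\psi_j$ with $K$ antisymmetric. We use the standard identities (see, e.g., \cite{Salm})
\begin{equation}\label{Gauss}
\EC[e^B]^2=\det(1-\sC K),\qquad
\frac{\EC[\psi_i\psi_je^B]}{\EC[e^B]}=\big((1-\sC K)^{-1}\sC\big)_{ij}.
\end{equation}

\subsection{A contraction principle}

\begin{Prop}\label{Contr}
Let $\mathcal L$ be a linear functional on the Grassmann algebra. Let $B_v,B_v'$ be finitely many quadratic elements with $(B_v')^2=0$, and set
\[
P(z,z')=\mathcal L\Big[\exp\sum_v(z_vB_v+z_v'B_v')\Big].
\]
Suppose that, on the closed unit polydisc,
\begin{equation}\label{Hyp}
P\ne0,\qquad|\partial_{z_v}P|\le|P|,\qquad|\partial_{z_v'}P|\le|P|\qquad\text{for all }v.
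\end{equation}
Then $\mathcal L[\exp\sum_v\theta_vB_vB_v']\neq0$ whenever all $|\theta_v|\le1/8$.
\end{Prop}

\begin{proof}
Let $\Xi_v$ be the operator $1+\theta_v\partial_{z_v}\partial_{z_v'}$ followed by evaluation at $z_v=z_v'=0$. Since $e^{\theta_vB_vB_v'}=1+\theta_vB_vB_v'$, the number in question is $(\prod_v\Xi_v)P$. It suffices to show that if a polynomial $P$ satisfies (\ref{Hyp}), then $\Xi_vP$ satisfies (\ref{Hyp}) in the remaining variables.

Fix the remaining variables in the polydisc, and drop the index $v$. Put $a=\partial P/P$ and $a'=\partial'P/P$. Cauchy's estimate gives $|\partial a'(0)|\le1$. Since $\Xi P=P\,\{1+\theta(aa'+\partial a')\}$ at the origin, we have $|\Xi P|\ge\frac34|P(0)|>0$.

Let $Q$ be a polynomial such that $r=Q/P$ has nonnegative real part on the bidisc. The numbers $\partial r(0)$, $\partial'r(0)$ and $\partial\partial'r(0)$ are Fourier coefficients of the nonnegative function $2\re r$ on the torus. Hence their moduli are at most $2\re r(0)$. At the origin,
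\[
\Xi Q=r\,\Xi P+\theta P\,(\partial\partial'r+a\,\partial'r+a'\partial r).
\]
It follows that
\[
\Big|\frac{\Xi Q}{\Xi P}-r(0)\Big|\le\frac18\cdot\frac43\cdot6\re r(0)=\re r(0),
\]
so that $\re(\Xi Q/\Xi P)\ge0$. Now take $Q=P-e^{i\vartheta}\partial_yP$, where $y$ is one of the remaining variables and $\vartheta$ is real. Since $\vartheta$ is arbitrary, we obtain $|\partial_y\Xi P|\le|\Xi P|$.
\end{proof}

\subsection{Zeros and pair correlations}\label{Source}

Fix an antisymmetric $f$ with $\sum|f_{ab}|^2=1$, and write $c(e)=\sum_ae_ac_a$. By the normal form of antisymmetric matrices \cite{Youla},
\[
\Delta_f=\sum_i\mu_iA_i,\qquad A_i=c(e_i)c(e_i'),\qquad\mu_i\ge0,\qquad\sum_i\mu_i^2=2,
\]
where the vectors $e_1,e_1',e_2,e_2',\dots$ are orthonormal. Define the normal-ordered operator
\[
\cS=\cS(\alpha,\alpha')=\prod_i(1+\alpha_iA_i^*)\prod_j(1+\alpha_j'A_j).
\]

\begin{lemm}\label{Pair}
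Let $\varrho$ be a linear functional on the electron observables with $\varrho(A_i)=\varrho(A_i^*)=0$ for all $i$. Suppose that $\varrho(\cS)\ne0$ whenever all $|\alpha_i|,|\alpha_j'|\le\kappa$. Then
\[
|\varrho(\Delta_f^*\Delta_f)|\le2\kappa^{-2}|\varrho(1)|.
\]
\end{lemm}

\begin{proof}
The polynomial $p=\varrho(\cS)$ is affine in $\alpha_i$ and has no zero in the polydisc. Hence $|\partial_{\alpha_i}p/p|\le\kappa^{-1}$ at $\alpha=0$, for all $\alpha'$ in the polydisc. The derivative of this ratio with respect to $\alpha'_j$ at $\alpha'=0$ is $M_{ij}=\varrho(A_i^*A_j)/\varrho(1)$. Cauchy's estimate on a complex line with suitably chosen phases gives $\sum_j|M_{ij}|\le\kappa^{-2}$. In the same way, $\sum_i|M_{ij}|\le\kappa^{-2}$. The Schur test yields $|\sum\mu_i\mu_jM_{ij}|\le2\kappa^{-2}$.
\end{proof}

This way of passing from the absence of zeros to a spectral bound is used for classical spin systems in \cite{CLV}.

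\section{Functional integral representation}\label{Rep}

Replacing $H$ by $\beta H$, we assume from here to the end of Section \ref{PfMain} that $\beta=1$. We write $\tr$ for the trace over the fermionic Fock space.

\subsection{Static and dynamic parts of the phonon field}

For a continuous family $Y(\tau)$ of electron observables, let $\cU[Y]$ be the value at $\tau=1$ of the solution of $\partial_\tau\cU=-Y(\tau)\cU$, $\cU(0)=1$. Put $H_U=\sum_xU_xn_{x\uparrow}n_{x\downarrow}$. The Feynman--Kac formula for the oscillator \cite{Simon} gives
\begin{equation}\label{FK}
\Tr[e^{-H}\cO]=Z_{\rm p}\,\mathbf E\,\tr\Big[\cU\Big[\dG\Big(h+\sum_z\phi_zg_z\Big)+H_U\Big]\cO\Big]
\end{equation}
for every electron observable $\cO$. Here $Z_{\rm p}>0$ is the free phonon partition function. The $\phi_z$ are independent centered Gaussian processes on $[0,1]$, with continuous paths and covariance
\[
\frac{\cosh\omega_0(\frac12-|\tau-\tau'|)}{\sinh(\omega_0/2)}.
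\]
The integral of this function over $\tau'$ equals $2/\omega_0$ for every $\tau$. Therefore
\[
\phi_z=m_z+\zeta_z,\qquad m_z=\int_0^1\phi_z,
\]
where $m_z$ has variance $2/\omega_0$ and is independent of $\zeta_z$. The covariance of $\zeta_z$ is $w(\tau-\tau')$, where
\[
w(\tau)=\frac{\cosh\omega_0(\frac12-|\tau|)}{\sinh(\omega_0/2)}-\frac2{\omega_0}.
\]
The function $w$ is even and has mean zero on $[0,1]$. Differentiating, we see that
\begin{equation}\label{Lip}
|w(\tau)-w(\tau')|\le\omega_0|\tau-\tau'|,\qquad|w(\tau)|\le\omega_0\qquad(|\tau|,|\tau'|\le1).
\end{equation}

\subsection{Grassmann representation}

Let $N=2^n$ and $\mathbb T=\{0,\frac1N,\dots,1-\frac1N\}$. For functions on $\mathbb T$, the symbol $\int d\tau$ means $N^{-1}\sum_{\tau\in\mathbb T}$. Introduce generators $\psi^\pm_a(\tau)$ for $\tau\in\mathbb T$. The \emph{symbol at time $\tau$} of an electron observable is obtained by writing it in normal order and replacing $c_a^*,c_a$ by $\psi_a^+(\tau),\psi_a^-(\tau)$.

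Let $k(\tau)$, $0\le\tau\le1$, be a continuous family of mutually commuting matrices on $\mathfrak h$. Put $I(\tau)=\int_0^\tau k$, and suppose that $1+e^{-I(1)}$ is invertible. Define $\sC$ by $\EC[\psi^\pm\psi^\pm]=0$ and $\EC[\psi_a^-(\tau)\psi_b^+(\tau')]=G_{ab}(\tau,\tau')$, where
\begin{equation}\label{Cov}
G(\tau,\tau')=e^{I(\tau')-I(\tau)}\times
\begin{cases}(1+e^{-I(1)})^{-1}&\tau>\tau',\\-(1+e^{I(1)})^{-1}&\tau\le\tau'.\end{cases}
\end{equation}

\begin{lemm}\label{Trotter}
Let $Y(\tau)$ be a continuous family of even observables and let $\cO$ be even. Let $\hat Y(\tau)$ be the symbol of $Y(\tau)$ at time $\tau$, and $\hat\cO$ the symbol of $\cO$ at time $0$. Then
\[
\tr\big[\cU[\dG(k)+Y]\,\cO\big]=\lim_{N\to\infty}\det(1+e^{-I(1)})\ \EC\big[\hat\cO\,e^{-\int\hat Y}\big].
\]
The terms of the sequence are bounded by $c\,\exp(c\sup_\tau\|Y(\tau)\|)$, with $c$ independent of $N$ and $Y$.
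\end{lemm}

\begin{proof}
Let $F_\tau$ be the observable with symbol $e^{-\hat Y(\tau)/N}$ for $\tau>0$, and let $F_0$ have symbol $\hat\cO e^{-\hat Y(0)/N}$. By Wick's theorem, the $N$th term equals
\begin{equation}\label{Prod}
\tr\prod_{\tau\in\mathbb T}^{\longleftarrow}\Big(e^{-\dG(I(\tau+1/N)-I(\tau))}F_\tau\Big).
\end{equation}
We have $F_0\to\cO$. For $\tau>0$, the factors are $1-N^{-1}\{\dG(k(\tau))+Y(\tau)\}+o(N^{-1})$ uniformly in $\tau$, and their norms are at most $\exp\{c(1+\|Y(\tau)\|)/N\}$. Both assertions follow.
\end{proof}

The symbol of $\cS$ at time $0$ is $e^S$, where $S$ is the symbol of $\sum_i(\alpha_iA_i^*+\alpha_i'A_i)$.

\section{Proof of Theorem \ref{Band}}\label{PfBand}

\subsection{Strategy}

Fix the static field $m$, and apply Lemma \ref{Trotter} with the constant Hermitian matrix $k=h+\sum_zm_zg_z$. Let $\sn_z(\tau)$ be the symbol of $\dG(g_z)$ at time $\tau$. Averaging over $\zeta$ turns $e^{-\int\hat Y}$ into $e^V$, where $V=V_{\rm p}+V_U$ and
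\begin{align*}
V_{\rm p}&=\frac12\sum_z\iint w(\tau-\tau')\,\sn_z(\tau)\sn_z(\tau')\,d\tau\,d\tau',\\
V_U&=-\sum_xU_x\int\psi^+_{x\uparrow}\psi^-_{x\uparrow}\psi^+_{x\downarrow}\psi^-_{x\downarrow}\,d\tau .
\end{align*}
Set $\varrho_{m,N}(\cO)=\det(1+e^{-k})\,\EC[\hat\cO e^V]$. By (\ref{FK}) and dominated convergence,
\begin{equation}\label{Mix}
\Tr[e^{-H}\cO]=Z_{\rm p}\,\mathbf E_m\Big[\lim_{N\to\infty}\varrho_{m,N}(\cO)\Big].
\end{equation}
We will prove the following.

\begin{Prop}\label{ZeroFree}
There are absolute constants $c_0,\kappa>0$ with the following property. If $\max\{U,\Theta^3\}\le c_0$, then $\EC[e^{S+\lambda V}]\ne0$ for all $m$ and $N$, all $\lambda\in[0,1]$, and all $|\alpha_i|,|\alpha_j'|\le\kappa$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{Band} given Proposition \ref{ZeroFree}]
The number $\EC[e^{\lambda V}]$ is real. Indeed, up to a positive factor it is the average of (\ref{Prod}), with $\cO=1$ and with $\zeta,U_x$ replaced by $\sqrt\lambda\,\zeta,\lambda U_x$. The $F_\tau$ are self-adjoint, so complex conjugation reverses their cyclic order, and the law of $\zeta$ is invariant under time reflection. Since $\EC[e^{\lambda V}]$ never vanishes and equals $1$ at $\lambda=0$, we obtain $\varrho_{m,N}(1)>0$.

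Charge conservation gives $\varrho_{m,N}(A_i)=\varrho_{m,N}(A_i^*)=0$. By Lemma \ref{Pair},
\[
|\varrho_{m,N}(\Delta_f^*\Delta_f)|\le2\kappa^{-2}\varrho_{m,N}(1).
\]
Inserting this in (\ref{Mix}) gives $\cP\le2\kappa^{-2}$.
\end{proof}

\subsection{Estimates on the covariance}

For $0\le j\le n$, divide $\mathbb T$ into $2^j$ intervals of equal length, called the intervals of level $j$. Let $E_j$ be the operator that averages over them. Put $E_{-1}=0$ and $D_j=E_j-E_{j-1}$, and note that $E_n=1$.

Let $\mathfrak X$ be the space of functions $\varphi:\mathbb T\to\mathfrak h\oplus\mathfrak h$. Its coordinates are labeled like the generators. With $\|\varphi\|_2^2=\int|\varphi(\tau)|^2d\tau$, we equip $\mathfrak X$ with the norm
\[
\nn\varphi=\max\Big\{|\varphi(0)|,\ \max_{0\le j\le n}2^{j/2}\|D_j\varphi\|_2\Big\}.
\]
The $D_j$ are mutually orthogonal projections. Hence, for $\nn\varphi\le1$,
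\begin{equation}\label{Haar}
\|D_j\varphi\|_2\le2^{-j/2},\qquad\|(1-E_j)\varphi\|_2\le2^{-j/2},\qquad\|E_j\varphi\|_2\le\sqrt2 .
\end{equation}
The last two bounds hold also for $j=-1$.

We use two norms on quadratic elements $B=\frac12\sum K_{ij}\psi_i\psi_j$.
\begin{itemize}
\item $\|B\|$ is the norm of the antisymmetric matrix $K$ as a map $\mathfrak X\to\mathfrak X^*$.
\item $|B|_1$ is the infimum of $\sum|e|\,|e'|$ over all ways of writing $B$ as a sum of products $(e\cdot\psi(\tau))(e'\cdot\psi(\tau'))$, with $e,e'\in\mathfrak h\oplus\mathfrak h$.
\end{itemize}
When $B$ is given as a sum of products of two linear forms, we write $B(\varphi,\varphi')$ for the number obtained by evaluating the first factors at $\varphi$ and the second at $\varphi'$. Then $\|B\|\le2\sup|B(\varphi,\varphi')|$, where the supremum is over the unit ball of $\mathfrak X$. For example, Bessel's inequality gives
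\begin{equation}\label{Snorm}
\|S\|\le2\kappa\qquad\text{if all }|\alpha_i|,|\alpha_j'|\le\kappa .
\end{equation}

\begin{lemm}\label{Free}
Let $k$ be any constant Hermitian matrix, and let $\|B\|\le\kappa_0:=1/128$. Then $\EC[e^B]\ne0$, and
\[
|\EC[B'e^B]|\le2|B'|_1\,|\EC[e^B]|
\]
for every quadratic element $B'$.
\end{lemm}

\begin{proof}
First let $k$ be a real number. Then $G$ in (\ref{Cov}) is a function of $\tau-\tau'$. It is monotone on $(0,1)$ with values in $[0,1]$, and monotone on $(-1,0]$ with values in $[-1,0]$. Thus $|G|\le1$, and its total variation is at most $4$.

For $j\ge1$, the kernel $(D_jG)(\tau,\tau')$ is an average of differences $G(\tau_1,\tau')-G(\tau_2,\tau')$, with $\tau_1,\tau_2$ in the interval of level $j-1$ that contains $\tau$. Hence
\[
|D_jG|\le2,\qquad\int|D_jG|\,d\tau\le8\cdot2^{-j},\qquad\int|D_jG|\,d\tau'\le8\cdot2^{-j}.
\]
These bounds are trivial for $j=0$, and they also hold with the two variables interchanged. By H\"older's inequality and the Schur test,
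\[
\|D_jG(\cdot,\tau')\|_2\le4\cdot2^{-j/2},\qquad
\|D_iGD_j\|_{2\to2}\le8\cdot2^{-\max\{i,j\}}\le8\cdot2^{-(i+j)/2}.
\]
The $D_j$ act on the time variable only. By the spectral theorem, these estimates therefore hold for every Hermitian $k$. They hold for $\sC$ as well, since its two nonzero blocks are $G$ and $-G^{\mathsf T}$.

The unit ball of $\mathfrak X^*$ is the convex hull of the functionals $e\cdot\varphi(0)$ and $2^{j/2}\int F\cdot D_j\varphi$, with $|e|\le1$ and $\|F\|_2\le1$. We conclude that
\[
\|\sC\|_{\mathfrak X^*\to\mathfrak X}\le8,\qquad\nn{\sC(\cdot,\tau)e}\le8|e|,\qquad\|\sC(\tau,\tau')\|\le1 .
\]
Thus $\|\sC K\|\le1/2$ on $\mathfrak X$, and $\EC[e^B]\ne0$ by (\ref{Gauss}). Finally,
\[
(1-\sC K)^{-1}\sC=\sC+\sC K(1-\sC K)^{-1}\sC .
\]
Every block $(\tau,\tau')$ of this matrix has norm at most $1+8\cdot\kappa_0\cdot2\cdot8=2$. The second identity in (\ref{Gauss}) completes the proof.
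\end{proof}

\subsection{Decomposition of the interaction}

\begin{lemm}\label{Decomp}
There are an absolute constant $C_1$ and finitely many quadratic elements $B_v,B_v'$ such that the following hold:
\begin{itemize}
\item[(i)] $V=\sum_v\theta_vB_vB_v'$, where $|\theta_v|\le\max\{U,\Theta^3\}$ and $(B_v')^2=0$.
\item[(ii)] $|B_v|_1\le4$ and $|B_v'|_1\le4$.
\item[(iii)] $\|\sum_v(z_vB_v+z_v'B_v')\|\le C_1$ whenever all $|z_v|,|z_v'|\le1$.
\end{itemize}
\end{lemm}

\begin{proof}
Each $B'_v$ will be a product of two linear forms, so that its square vanishes. For (iii), we will show that
\begin{equation}\label{Sum}
\sum_v\big(|B_v(\varphi,\varphi')|+|B_v'(\varphi,\varphi')|\big)\le C\qquad\text{if }\nn\varphi,\nn{\varphi'}\le1 .
\end{equation}
We treat $V_{\rm p}$ and $V_U$ separately, omitting either if it is zero.

\smallskip
\emph{The phonon term.} Diagonalizing $g_z$, we write $\sn_z=\sum_i\lambda_{zi}\chi^+_{zi}\chi^-_{zi}$. Here the $\lambda_{zi}$ are the nonzero eigenvalues of $g_z$, at most $R$ in number, and $\chi^\pm_{zi}(\tau)$ are the components of $\psi^\pm(\tau)$ along the eigenvectors. By the definition of $\sg$, evaluation at $\varphi\in\mathfrak X$ gives
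\begin{equation}\label{Bessel}
\sum_{z,i}|\lambda_{zi}|\,|\chi^\pm_{zi}(\tau)|^2\le\sg\,|\varphi(\tau)|^2 .
\end{equation}
Put $\sn_z^j=\sum_i\lambda_{zi}(E_j\chi^+_{zi})(E_j\chi^-_{zi})$ and $\mathsf m_z^j=2\sn_z-\sn_z^j-\sn_z^{j-1}$. Since $w$ is even, $\sn^{-1}_z=0$ and $\sn_z^n=\sn_z$, telescoping gives
\[
V_{\rm p}=\frac12\sum_z\sum_{j=0}^n\iint w(\tau-\tau')\,(\sn_z^j-\sn_z^{j-1})(\tau)\,\mathsf m_z^j(\tau')\,d\tau\,d\tau'.
\]
The function
\[
\sn_z^j-\sn_z^{j-1}=\sum_i\lambda_{zi}\big\{(D_j\chi^+_{zi})(E_j\chi^-_{zi})+(E_{j-1}\chi^+_{zi})(D_j\chi^-_{zi})\big\}
\]
is constant on each interval $J$ of level $j$. Let $v$ consist of $z,i,j,J$ and the choice of one of the two products in braces. Let $\Pi_v$ be the value of that product on $J$, and define
\[
B_v'=2^{-3j/4}\,\frac{\lambda_{zi}}{\sg}\,\Pi_v,\qquad
B_v=\frac{2^{3j/4}}{R\sg\omega_0}\int_Jd\tau\int d\tau'\,w(\tau-\tau')\,\mathsf m_z^j(\tau').
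\]
Then $V_{\rm p}=\frac12\Theta^3\sum_vB_vB_v'$. Property (ii) follows from $|\lambda_{zi}|\le\sg$, $|\mathsf m^j_z(\tau')|_1\le4R\sg$ and (\ref{Lip}).

A sum over the intervals of level $j$ equals $2^j$ times an integral. By (\ref{Haar}), (\ref{Bessel}) and the Schwarz inequality, the $B_v'$ of level $j$ contribute at most $C2^{-3j/4}\,2^j\,2^{-j/2}=C2^{-j/4}$ to (\ref{Sum}).

To estimate the $B_v$, fix $\tau$, put $W=w(\tau-\cdot)$, and let $l\in\{j-1,j\}$. Write $\tilde\chi=(1-E_l)\chi$. Since $\tilde\chi$ has mean zero on the intervals of level $l$,
\begin{align*}
\int W\,(\chi^+\chi^--E_l\chi^+E_l\chi^-)
={}&\int W\tilde\chi^+\tilde\chi^-\\
&+\int(W-E_lW)\big(E_l\chi^+\,\tilde\chi^-+\tilde\chi^+E_l\chi^-\big).
\end{align*}
By (\ref{Lip}), $|W|\le\omega_0$ and $|W-E_lW|\le2^{-l}\omega_0$. With (\ref{Haar}) and (\ref{Bessel}), we obtain
\[
\sum_z\Big|\Big(\int W\mathsf m_z^j\Big)(\varphi,\varphi')\Big|\le C\,\sg\,\omega_0\,2^{-j}.
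\]
For given $z,j,J$ there are at most $2R$ indices $v$. Hence the $B_v$ of level $j$ also contribute at most $C2^{-j/4}$.

\smallskip
\emph{The Hubbard term.} Fix $x$, and call the four fields at $x$ $\chi_1,\dots,\chi_4$. Expand $\int\prod_i\{E_j\chi_i+(1-E_j)\chi_i\}$, and let $\Phi_j$ be the sum of the terms with at most one factor $E_j\chi_i$. Then $\Phi_{-1}=\int\chi_1\chi_2\chi_3\chi_4$ and $\Phi_n=0$.

For $0\le j\le n$, split each field as $\mathsf L+\mathsf D+\mathsf H$, where
\[
\mathsf L=E_{j-1}\chi,\qquad\mathsf D=D_j\chi,\qquad\mathsf H=(1-E_j)\chi .
\]
Then $\Phi_{j-1}-\Phi_j$ is the sum of the integrals of the four-letter words that have at most one $\mathsf L$ and at least two letters from $\{\mathsf L,\mathsf D\}$. In each such word, mark two letters: one $\mathsf D$, and the $\mathsf L$ if there is one, otherwise a second $\mathsf D$. The marked letters are constant on each interval $J$ of level $j$. The unmarked letters belong to $\{\mathsf D,\mathsf H\}$.

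Let $v$ consist of $x,j,J$ and the word. Let $B_v'$ be $2^{-3j/4}$ times the product of the marked letters on $J$. Let $B_v$ be $2^{3j/4}$ times the integral over $J$ of the product of the unmarked letters. Then $V_U=\sum_v\theta_vB_vB_v'$ with $\theta_v=\pm U_x$, and (ii) holds. There are at most $3^4$ words. By (\ref{Haar}), the $B_v'$ of level $j$ contribute at most $C2^{j/4}2^{-j/2}$ to (\ref{Sum}), and the $B_v$ at most $C2^{3j/4}2^{-j}$.

In all four cases, summation over $j$ gives (\ref{Sum}).
\end{proof}

\subsection{Completion of proof of Proposition \ref{ZeroFree}}

Take $\kappa=\kappa_0/4$, $\delta=\min\{1/8,\kappa_0/(2C_1)\}$ and $c_0=\delta^2/8$. We apply Proposition \ref{Contr} to the functional $\mathcal L[F]=\EC[e^SF]$ and the elements $\delta B_v,\delta B_v'$. On the unit polydisc, (\ref{Snorm}) and Lemma \ref{Decomp} (iii) give
\[
\Big\|S+\delta\sum_v(z_vB_v+z_v'B_v')\Big\|\le\kappa_0 .
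\]
Hence (\ref{Hyp}) follows from Lemma \ref{Free} and Lemma \ref{Decomp} (ii). The coefficient of $(\delta B_v)(\delta B_v')$ in $\lambda V$ has modulus at most $c_0/\delta^2=1/8$. Therefore $\EC[e^{S+\lambda V}]\ne0$. \qed

\section{Proof of Theorem \ref{Main}}\label{PfMain}

\subsection{Strategy}

In this section we assume {\bf (H)}. Our aim is the following.

\begin{Prop}\label{Strong}
There are absolute constants $\epsilon,u_0,\omega_*>0$ such that, at $\beta=1$, the conditions $u\ge u_0$, $t\le\epsilon u$ and $\omega_0\le\omega_*$ imply $\cP\le512$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{Main} given Proposition \ref{Strong}]
Recall that $\Theta^3=u\omega_0^2$. If $u\le\omega_0$, then $\Theta\le\omega_0$ and Theorem \ref{Band} applies. Suppose that $t\le\epsilon u$ and $T\ge C\omega_0$, with $C$ large. If $u\ge u_0T$, we use Proposition \ref{Strong}. If $u<u_0T$, then $\Theta^3\le u_0T^3/C^2$, and Theorem \ref{Band} applies again. This proves (ii), and it proves (i) when $t\le\epsilon u$. In the remaining case $\Theta^3\le\epsilon^{-1}t\omega_0^2$, so (i) follows from Theorem \ref{Band}.
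\end{proof}

We will need only an upper bound on $\|\st\|$. For the rest of this section, we therefore redefine $t=\epsilon u$. We require $\epsilon\le1/34$, $u_0\ge1/\epsilon$ and $\omega_*\le1$; in particular, $t\ge1$. The constants $C$ below do not depend on $\epsilon$, $u_0$ or $\omega_*$.

The unitary shift $b_x\mapsto b_x-g_0/\omega_0$ turns $H$, up to an additive constant, into
\begin{equation}\label{Shift}
\dG(\st)+\sum_x\{\varepsilon_x-u+g_0(b_x+b_x^*)\}(n_x-1)+\omega_0\sum_xb_x^*b_x .
\end{equation}
For a family $\phi=(\phi_x)$ of continuous complex paths, put
\[
\varrho_\phi(\cO)=\tr\Big[\cU\Big[\dG(\st)+\sum_x\phi_x\,(n_x-1)\Big]\cO\Big].
\]
As in (\ref{FK}), $\Tr[e^{-H}\cO]$ is a positive multiple of $\int\varrho_\phi(\cO)\prod_x\gamma_x(d\phi_x)$. Here $\gamma_x$ is the law of a real path $m+\zeta$. The variable $m$ is Gaussian with mean $\varepsilon_x-u$ and variance $u$, and $\zeta$ is an independent centered Gaussian process with covariance $g_0^2w$.

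For real $\phi$, the two spin directions contribute equal real factors to $\varrho_\phi(1)$. Hence
\begin{equation}\label{Pos}
\varrho_\phi(1)\ge0\qquad\text{for real }\phi .
\end{equation}

We write $\|\phi\|$ for the supremum norm of a path and $\bar\phi$ for its integral over $[0,1]$. Define
\[
\cT_\pm=\{\phi\in C([0,1];\mathbb C)\mid\pm\re\phi(\tau)>16t\text{ for all }\tau\}.
\]
A real path outside $\cT_+\cup\cT_-$ is called \emph{resonant}, and $\mathcal R$ denotes the set of resonant paths. We will first show that $\varrho_\phi(\cS)\ne0$ when no path is resonant. We will then absorb the resonant paths into the others, one site at a time. Throughout, $|\alpha_i|,|\alpha_j'|\le\kappa:=1/16$.

\subsection{Non-resonant paths}

\begin{lemm}\label{Tube}
Fix signs $\sigma_x$, and let $P(\phi)=\varrho_\phi(\cS)$. On $\prod_x\cT_{\sigma_x}$, we have the following:
\begin{itemize}
\item[(i)] $P\ne0$.
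\item[(ii)] If a single path $\phi_x$ is varied within $\cT_{\sigma_x}$, then $|P(\phi)e^{-\sigma_x\bar\phi_x}|$ changes by a factor of at most $e^{21t}$.
\end{itemize}
\end{lemm}

\begin{proof}
Apply Lemma \ref{Trotter} with $k(\tau)=\sum_x\phi_x(\tau)\pi_x$ and $Y=\dG(\st)$. This gives
\[
P(\phi)=\prod_x\big(2\cosh(\bar\phi_x/2)\big)^2\ \lim_{N\to\infty}\EC[e^B],\qquad B=S-\int\hat Y .
\]
The covariance is diagonal in $x$. Let $d$ be the distance on $\mathbb R/\mathbb Z$. For either sign $\sigma_x$, (\ref{Cov}) shows that
\[
\|\sC(\tau,\tau')\|\le2e^{-16t\,d(\tau,\tau')}.
\]
The matrix $K$ of $B$ is diagonal in time. Its blocks have norms at most $K_\tau:=t/N+\kappa\delta_{\tau0}$. For $N\ge16t$, we obtain
\[
\sum_{\tau'\in\mathbb T}\|\sC(\tau,\tau')\|K_{\tau'}\le2t\Big(\frac2{16t}+\frac1N\Big)+2\kappa\le\frac12 .
\]

Let $\sC^x$ be the part of $\sC$ that belongs to the site $x$, and put $\sC_s=\sC-(1-s)\sC^x$ for $0\le s\le1$. The last estimate holds for $\sC_s$ too, so $1-\sC_sK$ is invertible. Each block $\sC^x(\tau,\tau')$ has rank at most $4$. Therefore
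\[
\Big|\frac d{ds}\log\det(1-\sC_sK)\Big|\le\sum_{l\ge0}\big|\operatorname{Trace}[\sC^xK(\sC_sK)^l]\big|
\le\sum_{l\ge0}8(t+\kappa)2^{-l}\le18t .
\]
By (\ref{Gauss}), deleting $\sC^x$ changes $|\EC[e^B]|$ by a factor of at most $e^{9t}$. The same holds if other sites have already been deleted. Deleting all sites gives $|\EC[e^B]|\ge e^{-9t|\Lambda|}$, which proves (i).

The covariance $\sC-\sC^x$ does not depend on $\phi_x$. Moreover,
\[
\big|\big(2\cosh(\bar\phi_x/2)\big)^2e^{-\sigma_x\bar\phi_x}\big|=|1+e^{-\sigma_x\bar\phi_x}|^2\in[\tfrac14,4].
\]
Since $16e^{18t}\le e^{21t}$, we obtain (ii).
\end{proof}

\subsection{Absorption of the resonant paths}

Fix a site $x$, and drop it from the notation. Suppose first that $\varepsilon-u\ge0$. Let $\tilde\gamma$ be the probability measure proportional to $e^{\bar\phi}\gamma(d\phi)$. Under $\tilde\gamma$, the variable $m$ has mean $m_*=\varepsilon\ge u$ and variance $u$, while the law of $\zeta$ is unchanged. Let
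\[
\mathcal W=\{m+\zeta\mid|m-m_*|\le u/4,\ \|\zeta\|\le u/4\}.
\]
Every $\phi'\in\mathcal W$ satisfies $\phi'\ge u/2\ge16t+1$ and $\|\phi'\|\le2m_*$. For $\phi'\in\mathcal W$, define the positive measure
\begin{equation}\label{ell}
\ell_{\phi'}=\delta_{\phi'}+\frac{e^{\bar\phi'}}{\int_{\mathcal W}e^{\bar\phi}\gamma(d\phi)}\ \gamma|_{\mathcal R}.
\end{equation}
For all other non-resonant real paths, let $\ell_{\phi'}=\delta_{\phi'}$. If $\varepsilon-u<0$, we make the same construction after the reflection $\phi\mapsto-\phi$. In both cases,
\begin{equation}\label{Dec}
\gamma=\int_{\mathcal R^c}\ell_{\phi'}\,\gamma(d\phi').
\end{equation}

Let $\mathcal E$ be the class of continuous functions $F$ on $C([0,1];\mathbb C)$ that are entire on every complex line and satisfy
\[
|F(\phi)|\le M_F\exp\int_0^1|\re\phi|
\]
for some $M_F<\infty$. Since $|n_x-1|\le1$, the function $\varrho_\phi(\cS)$ belongs to $\mathcal E$ in each variable $\phi_x$. This remains true after other variables have been integrated against measures $\ell$.

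\begin{lemm}\label{Absorb}
The constants $\epsilon,u_0,\omega_*$ can be chosen so that the following holds. Let $\phi'\in\cT_\sigma$ be real, and let $P,Q\in\mathcal E$. Suppose that, on $\cT_\sigma$, we have $P\ne0$ and $\re(Q/P)\ge0$, and that $|Pe^{-\sigma\bar\phi}|$ varies by a factor of at most $e^{21t}$. Then
\[
\ell_{\phi'}(P)\ne0,\qquad\re\frac{\ell_{\phi'}(Q)}{\ell_{\phi'}(P)}\ge0 .
\]
\end{lemm}

\begin{proof}
There is nothing to prove if $\ell_{\phi'}=\delta_{\phi'}$. By reflection, we may thus assume that $\sigma=+$, $\varepsilon\ge u$ and $\phi'\in\mathcal W$. Put $r=Q/P$. Subtracting an imaginary multiple of $P$ from $Q$, we may assume that $r_0:=r(\phi')$ is real and nonnegative.

\smallskip
\emph{Step 1: a bound in $\cT_+$.} The open ball of radius $\rho(\phi)=\min\re\phi-16t$ around $\phi\in\cT_+$ lies in $\cT_+$. By Carath\'eodory's inequality, the derivative of $r$ at $\phi$ in a direction of norm one has modulus at most $2|r(\phi)|/\rho(\phi)$.

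Let $\rho(\phi)\ge1$ and $D=\|\phi-\phi'\|$. Join $\phi'$ to $\phi$ by the three segments with vertices $\phi'$, $\phi'+D$, $\phi+D$, $\phi$. The integral of $1/\rho$ along this curve is at most $2\log(1+D)+1$. Gronwall's inequality gives
\begin{equation}\label{Harnack}
|r(\phi)|\le e^2(1+\|\phi-\phi'\|)^4\,r_0 .
\end{equation}

\smallskip
\emph{Step 2: continuation to an arbitrary real path $\phi$.} Put $z_0=\max\{0,16t+1-\min\phi\}$. The function
\[
F(z)=Q(\phi+z)\,e^{z-z_0}\,(z_0+1-z)^{-4}
\]
is holomorphic and bounded on the half-plane $\re z\le z_0$, because $Q\in\mathcal E$. On the boundary line we have $\rho(\phi+z)\ge1$. There, (\ref{Harnack}) and the hypothesis on $P$ give
\[
|F(z)|\le C(1+z_0+\|\phi-\phi'\|)^4\,e^{21t+z_0}\,e^{\bar\phi-\bar\phi'}\,r_0|P(\phi')| .
\]
By the Phragm\'en--Lindel\"of principle, the same bound holds at $z=0$. Thus
\begin{equation}\label{Cont}
|Q(\phi)|\le A(\phi)\,e^{\bar\phi-\bar\phi'}\,r_0|P(\phi')|,
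\end{equation}
where $A(\phi)=Ce^{21t+2z_0}(1+z_0+\|\phi-\phi'\|)^8$. This applies also to $Q=P$, with $r_0=1$.

\smallskip
\emph{Step 3: the weight of the resonant paths.} By (\ref{Lip}),
\[
\mathb{E}\,\zeta(\tau)^2\le u\omega_0^2,\qquad\mathbf E\,|\zeta(\tau)-\zeta(\tau')|^2\le u\omega_0^2|\tau-\tau'| .
\]
Dudley's bound and Borell's inequality \cite[Chaps.~1 and 2]{AT} yield $\mathbf E\|\zeta\|\le C\omega_0\sqrt u$ and, for each fixed $\lambda>0$,
\[
\mathbf E\,e^{\lambda\|\zeta\|}\le C_\lambda e^{C_\lambda u\omega_0^2}.
\]
In particular, $\tilde\gamma(\mathcal W)\ge1/2$ if $u_0$ is large.

A resonant path takes a value in $[-16t,16t]$. Hence $|m|\le16t+\|\zeta\|$ and $\|\phi\|\le16t+2\|\zeta\|$ on $\mathcal R$, and therefore $A\le Cm_*^8e^{C(t+\|\zeta\|)}$ there. Moreover, for every $s$,
\[
\tilde\gamma(m\le s)\le e^{s-m_*+u/2}\le e^{s-m_*/2}.
\]
Conditioning on $\zeta$, we obtain
\[
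\vartheta:=\frac1{\tilde\gamma(\mathcal W)}\int_{\mathcal R}A\,d\tilde\gamma
\le Cm_*^8\exp\Big\{-\frac{m_*}2+C(\epsilon+\omega_0^2)u\Big\}.
\]
Choose $\epsilon$ and $\omega_*$ so that $C(\epsilon+\omega_*^2)\le1/4$, and then choose $u_0$ large. Since $m_*\ge u\ge u_0$, we get $\vartheta\le1/4$.

By (\ref{ell}) and (\ref{Cont}),
\[
\ell_{\phi'}(P)=(1+a)P(\phi'),\qquad\ell_{\phi'}(Q)=(1+a')\,r_0P(\phi')
\]
with $|a|,|a'|\le1/4$. Both assertions follow.
\end{proof}

\subsection{Completion of proof of Proposition \ref{Strong}}

Fix real non-resonant paths $\phi_x'\in\cT_{\sigma_x}$, and define
\[
\varrho'(\cO)=\int\varrho_\phi(\cO)\prod_x\ell_{\phi_x'}(d\phi_x).
\]
We claim that $\varrho'(\cS)\ne0$. We perform the integrations one site at a time, and show that properties (i) and (ii) of Lemma \ref{Tube} persist in the remaining variables.

Suppose that they hold for a partially integrated function $P$, and let $x$ be the next site. Lemma \ref{Absorb} shows that (i) persists. Let $y\ne x$ be a remaining site. For two paths in $\cT_{\sigma_y}$, let $P_1$ and $P_2$ be the corresponding values of $Pe^{-\sigma_y\bar\phi_y}$, regarded as functions of $\phi_x$. By (ii), the function $Q=e^{21t}P_1-e^{i\theta}P_2$ satisfies $\re(Q/P_1)\ge0$ on $\cT_{\sigma_x}$ for every real $\theta$. Lemma \ref{Absorb}, applied to $P_1$ and $Q$, gives
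\[
|\ell_{\phi_x'}(P_2)|\le e^{21t}|\ell_{\phi_x'}(P_1)| .
\]
Thus (ii) persists, and the claim follows.

We have $\varrho'(1)\ge0$ by (\ref{Pos}), and $\varrho'(A_i)=\varrho'(A_i^*)=0$ by charge conservation. Lemma \ref{Pair} gives $|\varrho'(\Delta_f^*\Delta_f)|\le512\,\varrho'(1)$. Integrating over the $\phi_x'$ and using (\ref{Dec}), we obtain $\cP\le512$. \qed

\section{Proof of Theorem \ref{Lower}}\label{PfLower}

\subsection{Strategy}

Write $L=|\Lambda|=2^k$ and $t_0=\epsilon u$. Let $W$ be the $k$-fold tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. It is symmetric, has entries $\pm1$, and satisfies $W^2=L$. We choose
\[
\st_{xy}=t_0W_{xy}/\sqrt L\quad(x\ne y),\qquad\st_{xx}=0,\qquad\varepsilon_x=u .
\]
Then $\|\st\|\le2t_0$. Let $s_x=1-(n_x-1)^2$ be the projection onto single occupation of $x$. Completing the square in (\ref{Shift}), we may take
\[
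H=H_{\rm e}+\omega_0\tilde N,\qquad H_{\rm e}=\dG(\st)+\frac u2\sum_xs_x ,
\]
where $\tilde N=\sum_x\tilde b_x^*\tilde b_x$ and $\tilde b_x=b_x+(g_0/\omega_0)(n_x-1)$.

Put $\Delta_x=c_{x\downarrow}c_{x\uparrow}$ and $\Delta=\sum_x\Delta_x$. We will show that a state without pair order gains only about half of the energy that a paired state gains from the hopping.

\subsection{An energy inequality}

\begin{lemm}\label{Energy}
For every state, with $p=L^{-2}\la\Delta^*\Delta\ra$ and $\epsilon$ small,
\[
\frac{\la H_{\rm e}\ra}L\ge-\frac{t_0^2\,(1+4p)}{2u-Ct_0}.
\]
\end{lemm}

\begin{proof}
Put $\nu=L^{-1}\sum_x\la s_x\ra$. Split $c_{x\sigma}=a_{x\sigma}+d_{x\sigma}$, where $a_{x\sigma}=c_{x\sigma}s_x$ and $d_{x\sigma}=s_xc_{x\sigma}$. Then
\[
\sum_\sigma a_{x\sigma}^*a_{x\sigma}=\sum_\sigma d_{x\sigma}d_{x\sigma}^*=s_x .
\]
Since $\st_{xx}=0$, the $a^*a$ and $d^*d$ parts of $\la\dG(\st)\ra$ each have modulus at most $2t_0L\nu$. The remaining part is $\re\sum_x\la X_x\ra$, where
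\[
X_x=\sum_y\st_{xy}X_{xy},\qquad X_{xy}=\sum_\sigma(a_{x\sigma}^*d_{y\sigma}+a_{y\sigma}^*d_{x\sigma}).
\]
As $X_x=s_xX_x$, its modulus is at most $(L\nu)^{1/2}(\sum_x\la X_x^*X_x\ra)^{1/2}$.

Write $X_{xy}=\sum_{i=1}^4o_{xi}o'_{yi}$, where $(o,o')$ runs through the pairs $(a_\sigma^*,d_\sigma)$ and $(-d_\sigma,a_\sigma^*)$. Put $Y_{xi}=\sum_y\st_{xy}o'_{yi}$. Anticommuting $Y^*_{xi}$ past $Y_{xj}$, we find
\[
X_x^*X_x=\sum_y\st_{xy}^2X_{xy}^*X_{xy}
+\sum_{i,j}o_{xi}^*o_{xj}\Big(\sum_y\st_{xy}^2\,o'_{yj}o_{yi}^{\prime*}-Y_{xj}Y_{xi}^*\Big).
\]
We have $o'_{yi}o_{yi}^{\prime*}\le s_y$, and hence $\sum_x\la Y_{xi}Y_{xi}^*\ra\le4t_0^2L\nu$. The operator $o_{xi}^*o_{xj}$ has norm at most $1$ and commutes with the operators at other sites. By the Schwarz inequality, the last term contributes at most $Ct_0^2L\nu$ to $\sum_x\la X_x^*X_x\ra$.

The operator $X_{xy}$ maps the two-site states $|2,0\ra$ and $|0,2\ra$ to the same singlet, of squared norm $2$, and annihilates the other occupation states. Let $e_x$ and $q_x$ be the projections onto empty and double occupation. Then
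\[
X_{xy}^*X_{xy}=2(e_xq_y+q_xe_y+\Delta_x^*\Delta_y+\Delta_y^*\Delta_x).
\]
Since $4(\sum_xe_x)(\sum_xq_x)\le L^2$, the sum over $x\ne y$ is at most $L^2+4\Delta^*\Delta$. Therefore $\sum_x\la X_x^*X_x\ra\le t_0^2L(1+4p+C\nu)$, and
\[
\frac{\la H_{\rm e}\ra}L\ge\Big(\frac u2-Ct_0\Big)\nu-t_0\sqrt{\nu(1+4p)} .
\]
Minimizing over $\nu\ge0$ gives the assertion.
\end{proof}

\subsection{Completion of proof of Theorem \ref{Lower}}

Choose a real orthonormal eigenbasis of $W/\sqrt L$, with eigenvalues $\eta_l=\pm1$. For $0\le\theta\le\pi/2$, consider the BCS vector
\[
\Psi_0=\prod_l\Big(\sqrt{\tfrac{1+\eta_l\sin\theta}2}+\sqrt{\tfrac{1-\eta_l\sin\theta}2}\ c_{l\uparrow}^*c_{l\downarrow}^*\Big)\Omega_{\rm e},
\]
where $\Omega_{\rm e}$ is the electron vacuum. In this state,
\[
\la c_{x\sigma}^*c_{y\sigma}\ra=\tfrac12\big(\delta_{xy}-\sin\theta\,W_{xy}/\sqrt L\big),\qquad\la\Delta_x\ra=\tfrac12\cos\theta .
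\]
Hence $\la\dG(\st)\ra=-t_0(L-1)\sin\theta$, and Wick's rule gives $\la s_x\ra\le\frac12\sin^2\theta$.

Apply the Lang--Firsov transformation \cite{LF}, $\exp\{-(g_0/\omega_0)\sum_x(n_x-1)(b_x^*-b_x)\}$, to the product of $\Psi_0$ and the phonon vacuum. The resulting vector is annihilated by $\tilde N$. The expectation of $s_x$ is unchanged, and that of $\dG(\st)$ is multiplied by $e^{-g_0^2/\omega_0^2}$. Put $\vartheta=(1-L^{-1})e^{-g_0^2/\omega_0^2}$, so that $\vartheta^2\ge5/6$. Taking $\sin\theta=2\vartheta\epsilon$, we obtain
\[
\frac{\inf\operatorname{spec}H}L\le-\vartheta t_0\sin\theta+\frac u4\sin^2\theta\le-\frac56\,\frac{t_0^2}u .
\]

Let $\mathsf S$ be the entropy of the Gibbs state at a temperature $T\le\epsilon^2u/100$. Then $\la H\ra-T\mathsf S\le\inf\operatorname{spec}H$. The operator $\tilde N$ is unitarily equivalent to the phonon number, and $T\le\omega_0$. The Gibbs variational principle thus gives
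\[
\omega_0\la\tilde N\ra-T\mathsf S\ge-T\log\Tr e^{-\beta\omega_0\tilde N}=-TL\log\frac4{1-e^{-\beta\omega_0}}\ge-2TL .
\]
Combining these estimates with Lemma \ref{Energy}, we find
\[
1+4p\ge(2-C\epsilon)\Big(\frac56-\frac1{50}\Big)\ge\frac32
\]
for small $\epsilon$. Hence $\la\Delta^*\Delta\ra\ge L^2/8$. Since $\Delta=\Delta_f$ with $\sum|f_{ab}|^2=L/2$, we conclude that $\cP\ge L/4$. \qed

\end{document}
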